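\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calW}{\mathcal W}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qn}{\overline Q^{(n)}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Global Stability of Fragmented Limit-Order Markets\\ with Heterogeneous Exchanges}
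\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet*{MNS} established the fluid limit of the order-routing model of \citet*{MMZ}. They proved that it is globally stable when all exchanges are equally attractive to market orders, and left the heterogeneous case open. We settle this case, for any number of exchanges and under weaker assumptions, by means of an explicit Lyapunov function. The monotonicity assumption that remains cannot be dropped: without it, two exchanges can oscillate forever. We also show that the fluid approximation holds uniformly in time at the optimal rate $n^{-1/2}$, and that the stationary law of the discrete market is asymptotically Gaussian around the fluid equilibrium.
\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2010):] 60K25, 90B22, 34D23
\item[JEL Classification:] C02, C62
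\item[Keywords:] order routing, fragmented markets, global stability, Lyapunov functions, limit cycles, interchange of limits
\end{description}

\section{Introduction}

When a stock trades on several exchanges, a liquidity provider must weigh the rebate that each exchange pays against the time an order will wait there. These choices change the queues, and the queues change the choices of later investors. \citet*{MMZ} (henceforth MMZ) describe this feedback by a system of parallel queues, in which market orders go to exchange $i$ in proportion to its queue length times a weight $\beta_i$. Their economic conclusions concern the equilibrium of the associated fluid model. It therefore matters whether the market ever gets to this equilibrium.

MMZ proved that it does for two exchanges. \citet*{MNS} (henceforth MNS) derived the fluid model from the discrete one on bounded time intervals. For an arbitrary number $N$ of exchanges, they obtained local stability, and global stability if $\beta_1=\dots=\beta_N$. All of these results assume a monotonicity condition on the distribution of investor types. With equal weights, every exchange has the same expected delay, so all optimally routed limit orders go to the one with the highest rebate. The tradeoff between exchanges appears only when the weights differ. MNS pose global stability in this case as an open problem, and we know of no later progress on it.

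We prove that the equilibrium is globally asymptotically stable for every $N$ and all positive weights (Theorem~\ref{thm:GAS}). We need monotonicity only in the weak sense, and only on a compact interval that does not depend on the initial state. For equal weights this interval is a single point and the condition is void. Some exchanges may be dominated by others, and the investor types need not have a density. If they have a regular one, the convergence is exponential.

The proof of MNS uses the fact that, for equal weights, the workload $\beta\cdot\calQ$ solves a scalar ODE. This fails in general. We instead assign to each exchange a convex-duality gap that measures the mismatch between its inflow and its execution rate. The derivative of this gap is nonpositive up to a cross term, and the cross terms cancel because the execution rates have a constant sum.\footnote{The use of convex potentials for monotone feedback goes back at least to \cite{ZF}. Lyapunov functions given by a maximal gain, with a product of two time derivatives as cross term, appear in the work of \cite{HS} and \cite{FS} on population games. Our construction is in this spirit. The particular function \eqref{H} and the identity \eqref{diss} appear to be new.}

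We then examine the role of monotonicity. Theorem~\ref{thm:LAS} gives a weaker condition for local stability, which is sharp among conditions that use only the inflow functions and the ordering of the weights. It leads to a market with two exchanges and exponentially distributed types in which every nonconstant trajectory approaches a periodic orbit (Theorem~\ref{thm:cycle}).\footnote{For instability and oscillation caused by routing in other fluid models, see \cite{SY} and \cite{PW}.}

Finally, we strengthen the convergence theorem of MNS for regular type densities (Theorem~\ref{thm:LLN}). On bounded intervals, it holds at rate $n^{-1/2}$ without any monotonicity. With monotonicity, the same rate holds uniformly over all times, the discrete market is ergodic, and its stationary law satisfies a central limit theorem.

\paragraph{Structure of the paper:} Section~\ref{sec:model} recalls the model and Section~\ref{sec:res} states the results. The three theorems on the fluid system are proved in Section~\ref{sec:stab}, and the limit theorem in Section~\ref{sec:lln}.

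\paragraph{Notation:}
\begin{itemize}
\item $[N]=\{1,\dots,N\}$, $\R_+=[0,\infty)$ and $\calS=\R_+^N\setminus\{0\}$. The unit vectors are $e_1,\dots,e_N$.
\item $|x|=\sum_i|x_i|$, so that $|q|$ is the total mass of a state $q\in\R^N_+$.
\item $\beta_{\min}$ and $\beta_{\max}$ are the smallest and largest weights.
\item $C$ denotes a finite constant that may change from line to line and never depends on the scaling parameter $n$.
\end{itemize}

\section{The Order-Routing Model}\label{sec:model}

\subsection{Market Orders}

Each exchange $i\in[N]$ holds a queue of limit orders and has a weight $\beta_i>0$. The \emph{workload} of a state $q\in\R_+^N$ is $w=\beta\cdot q$. Market orders reach exchange $i$ at rate
\[
\mu_i(q)=\mu\frac{\beta_iq_i}{\beta\cdot q}\quad(q\in\calS),\qquad \mu_i(0)=0,
\]
where $\mu>0$. Their sizes are distributed as $V^i$, with law $P^i_V$ and mean $v$. We set
\[
m=v\mu,\qquad \alpha_i=m\beta_i .
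\]

\subsection{Routing of Limit Orders}

Dedicated limit orders join queue $i$ at rate $\lambda_i>0$, with sizes $B^{d,i}$ of law $P_B^{d,i}$ and mean $b^{d,i}$. Optimized orders arrive at rate $\Lambda>0$, with sizes $B^o$ of law $P_B^o$ and mean $b^o$. All sizes are positive integers with finite second moments.

Exchange $i$ pays a rebate $r_i\ge0$, and these rebates are distinct. The option $i=0$ of trading immediately pays $r_0<0$. At workload $w$, option $i$ has expected delay $\tau_iw$, where $\tau_0=0$ and $\tau_i=1/\alpha_i$ for $i\in[N]$.\footnote{As in Remark 3.1 of MNS, delays are functions of the workload alone. We use this formula at empty queues as well.} An optimizing investor draws a type $\gamma>0$ from a continuous distribution function $F$ and maximizes $\gamma r_i-\tau_iw$. Thus $i\in[N]$ is optimal exactly when $a_i^-w\le\gamma\le a_i^+w$, where
\[
a_i^-=\max_{j:\,r_j<r_i}\frac{\tau_i-\tau_j}{r_i-r_j},\qquad
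a_i^+=\min_{j:\,r_j>r_i}\frac{\tau_j-\tau_i}{r_j-r_i}.
\]
Here $j$ ranges over $\{0\}\cup[N]$ and $\min\emptyset=\infty$. If $a_i^-<a_i^+$, the order goes to exchange $i$ with probability
\begin{equation}\label{chi}
\chi_i(w)=F(a_i^+w)-F(a_i^-w),\qquad w>0 .
\end{equation}
Otherwise $\chi_i\equiv0$, and we call the exchange \emph{dominated}. We put $\chi_i(0)=\chi_i(0+)$. Some exchange is better than option $0$ exactly when $\gamma>aw$, where $a=\min_{i\in[N]}\tau_i/(r_i-r_0)=\min_{i\in[N]}a_i^->0$. Hence
\begin{equation}\label{sumchi}
\sum_{i=1}^N\chi_i(w)=1-F(aw).
\end{equation}

\subsection{Queue Dynamics}

In the $n$-th system, rates are multiplied by $n$ and sizes are divided by $n$. The part of a market order that exceeds the queue is discarded. The rescaled queue lengths $\Qn$ thus form a Markov chain on $n^{-1}\{0,1,\dots\}^N$ with the following transitions, for $i\in[N]$ and $x=1,2,\dots$:
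\begin{equation}\label{chain}
\begin{aligned}
q&\to q+\tfrac xn e_i &&\text{at rate } n\lambda_iP_B^{d,i}(x)+n\Lambda\chi_i(\beta\cdot q)P_B^o(x),\\
q&\to q-\big(q_i\wedge\tfrac xn\big)e_i &&\text{at rate } n\mu_i(q)P_V^i(x).
\end{aligned}
\end{equation}

\section{Main Results}\label{sec:res}

\subsection{Stability of the Fluid Limit}

\paragraph{The Fluid Equations}
Let $\ell_i=b^{d,i}\lambda_i$. The inflow and the execution rate at exchange $i$ are
\[
g_i(w)=\ell_i+b^o\Lambda\chi_i(w),\qquad y_i(q)=\frac{\alpha_iq_i}{\beta\cdot q}.
\]
Note that $\sum_iy_i=m$, and that $G=\sum_ig_i$ is continuous and nonincreasing by \eqref{sumchi}. The fluid system of MMZ and MNS is
\begin{equation}\label{FE}
\dot\calQ^i_t=\Psi_i(\calQ_t),\qquad \Psi_i(q)=g_i(\beta\cdot q)-y_i(q),\qquad i\in[N],
\end{equation}
with $\calQ_0\in\calS$. We write $\calW_t=\beta\cdot\calQ_t$.

\paragraph{Assumptions} Each result below says which of the following conditions it uses.

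\begin{assumption}\label{ass}
\begin{enumerate}
\item[\bf(i)] $\sum_i\ell_i<m<\sum_i\ell_i+b^o\Lambda$, and the solution $\calW^*>0$ of $G(w)=m$ is unique.
\item[\bf(ii)] Each $\chi_i$, $i\in[N]$, is nonincreasing on
\[
I=[\underline w,\overline w]=\Big[\frac{\beta_{\min}}{\beta_{\max}}\calW^*,\ \frac{\beta_{\max}}{\beta_{\min}}\calW^*\Big].
\]
\item[\bf(iii)] $F$ has a density $f$ that is continuous on $(0,\infty)$ and bounded on $[1,\infty)$, and $f(a\calW^*)>0$.
\end{enumerate}
\end{assumption}

Summing \eqref{FE} over $i$ shows that, under (i), the only equilibrium is $\calQ^*$ with $\calQ^{i*}=\calW^*g_i(\calW^*)/\alpha_i>0$.

\begin{remark}\label{rem:ass}
Assumption 3.3 of MNS implies (i) and (ii). It contains the two inequalities in (i), and it requires $k(\gamma)=\gamma F'(\gamma)$ to be strictly decreasing on $[a\kappa,\infty)$, where $\kappa=(\calW_0\wedge\calW^*)\beta_{\min}/\beta_{\max}\le\underline w$. Then $F'(a\calW^*)>0$, so $\calW^*$ is unique. Moreover, \eqref{chi} becomes $\chi_i(w)=\int_{a_i^-}^{a_i^+}k(sw)\,ds/s$, which is nonincreasing for $w\ge\kappa$.

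The same formula shows that (ii) holds for exponential, Gamma, half-normal and log-normal types once $\Lambda$ is large. Indeed, $k$ is eventually decreasing for these laws, and $\calW^*\to\infty$ as $\Lambda\to\infty$.
\end{remark}

\paragraph{Global Stability}

\begin{definition}
The equilibrium $\calQ^*$ is \emph{globally asymptotically stable} if the following two properties hold.
\begin{enumerate}
\item[(a)] For every compact $K\subset\calS$, $\calQ_t\to\calQ^*$ as $t\to\infty$, uniformly over all solutions with $\calQ_0\in K$.
\item[(b)] For every $\eps>0$ there is $\delta>0$ such that $|\calQ_0-\calQ^*|<\delta$ implies $|\calQ_t-\calQ^*|<\eps$ for all $t\ge0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:GAS}
Under Assumption~\ref{ass}(i),(ii), the equilibrium $\calQ^*$ is globally asymptotically stable, for every $N\ge1$ and all weights $\beta_1,\dots,\beta_N>0$. If (iii) also holds, there is $\theta>0$ such that, for every compact $K\subset\calS$ and some $C_K<\infty$,
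\[
|\calQ_t-\calQ^*|\le C_Ke^{-\theta t}|\calQ_0-\calQ^*|,\qquad t\ge0,\ \calQ_0\in K.
\]
\end{theorem}

By Remark~\ref{rem:ass}, this removes the hypothesis $\beta_1=\dots=\beta_N$ from Theorem 3.11 of MNS and puts no other hypothesis in its place.

\paragraph{Beyond Monotonicity}
Label the exchanges so that $\beta_1\ge\dots\ge\beta_N$. Under (i) and (iii), define
\begin{equation}\label{Theta}
y_i^*=g_i(\calW^*),\qquad c_i=-\calW^*g_i'(\calW^*),\qquad
\Theta_j=\sum_{i\le j}c_i+\sum_{i>j}y_i^*,\quad 0\le j\le N .
\end{equation}

\begin{theorem}\label{thm:LAS}
Suppose that Assumption~\ref{ass}(i),(iii) hold, and let $J$ be the Jacobian of $\Psi$ at $\calQ^*$.
\begin{enumerate}
\item[(a)] If $\Theta_j\ge0$ for every $j\in[N-1]$ with $\beta_j>\beta_{j+1}$, then all eigenvalues of $J$ have negative real part. In particular, $\calQ^*$ is locally exponentially stable.
\item[(b)] Suppose that $\Theta_j<0$ for some such $j$. Multiply $\beta_1,\dots,\beta_j$ by $L$ in \eqref{FE}, keeping $m$ and $g_1,\dots,g_N$ fixed. Then the equilibrium is unstable for all large $L$.
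\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:LAS}
Assumption~\ref{ass}(ii) implies the hypothesis of (a). Either all weights agree and there is nothing to check, or $\calW^*$ is interior to $I$ and all $c_i\ge0$. The local result of MNS (their Theorem 3.10) is proved for $c_i>0$. Their argument examines only real eigenvalues, whereas $J$ can have nonreal ones when the numbers $y_i^*-c_i$ differ in sign. Our proof covers these too.
\end{remark}

The mechanism in (b) is simple. A rising workload pushes investors towards exchanges with short delays. These have large weights, so the workload rises further. The next result shows that this occurs within the routing model itself.

\begin{theorem}\label{thm:cycle}
Let $N=2$, let all orders have size one, and take
\begin{gather*}
F(\gamma)=1-e^{-\gamma},\qquad \mu=\Lambda=1,\qquad \lambda_1=\lambda_2=\tfrac1{100},\\
(\beta_1,\beta_2)=(20,1),\qquad (r_0,r_1,r_2)=\big(-5,0,\tfrac{19}{20}\big).
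\end{gather*}
Then Assumption~\ref{ass}(i),(iii) hold and no exchange is dominated. For every $\calQ_0\in\calS\setminus\{\calQ^*\}$, the $\omega$-limit set of the solution of \eqref{FE} is a nonconstant periodic orbit.
\end{theorem}

Hence (ii) cannot be omitted from Theorem~\ref{thm:GAS}.\footnote{The example also violates the monotonicity conditions of MMZ and MNS. For an exponential law with rate $\lambda$, the condition of MNS amounts to $\lambda\ge1/(a\kappa)$, rather than $\lambda>a\kappa$ as printed in their Remark 3.4.} We do not claim that it is necessary for the stability of any particular market.

\subsection{The Fluid Scaling Limit over Long Horizons}

Fix a solution $\calQ$ of \eqref{FE} with $\calQ_0\in\calS$. Let the chain \eqref{chain} start from a deterministic state, and set
\[
\eps_n=n^{-1/2}+|\Qn_0-\calQ_0| .
\]
The constants $C$ in the next theorem may depend on $\calQ_0$ but not on $\Qn_0$.

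\begin{theorem}\label{thm:LLN}
Suppose that Assumption~\ref{ass}(i),(iii) hold.
\begin{enumerate}
\item[(a)] For every $T>0$ there is $C$ such that $\EE\big[\sup_{t\le T}|\Qn_t-\calQ_t|^2\big]\le C\eps_n^2$.
\end{enumerate}
If (ii) also holds, there is $n_0$, depending only on the model parameters, with the following properties.
\begin{enumerate}
\item[(b)] There is $C$ such that, for all $n\ge n_0$ and $x>0$,
\[
\sup_{t\ge0}\PP\big(|\Qn_t-\calQ_t|>x\eps_n\big)\le\frac Cx .
\]
\item[(c)] For $n\ge n_0$, the chain has a unique stationary law $\pi_n$, to which it converges from every initial state. If $\Qn_\infty$ has law $\pi_n$, then, as $n\to\infty$,
\[
\sqrt n\,\big(\Qn_\infty-\calQ^*\big)\Rightarrow\mathcal N(0,\Sigma),\qquad
\Sigma=\int_0^\infty e^{tJ}\diag(\sigma_i^2)\,e^{tJ^\top}dt,
\]
where $\sigma_i^2=\lambda_i\EE[(B^{d,i})^2]+\Lambda\chi_i(\calW^*)\EE[(B^o)^2]+\mu_i(\calQ^*)\EE[(V^i)^2]$.
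\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 3.5 of MNS gives convergence in probability on bounded intervals, without a rate. Part (a) replaces their monotonicity and non-domination conditions by the regularity condition (iii). Parts (b) and (c) show that the limits $n\to\infty$ and $t\to\infty$ commute, so the equilibrium studied by MMZ does describe the steady state of the discrete market. Since $\Sigma$ is positive definite, the order $n^{-1/2}$ in (b) cannot be improved.
\end{remark}

\section{Proofs of Theorems \ref{thm:GAS}, \ref{thm:LAS} and \ref{thm:cycle}}\label{sec:stab}

Assumption~\ref{ass}(i) is in force throughout this section. A \emph{complete solution} is a solution of \eqref{FE} that is defined for all $t\in\R$ and stays in a compact subset of $\calS$. The main step is to show that $\calQ^*$ is the only one. We use two elementary facts.
\begin{enumerate}
\item[(F1)] Let $z\in C^1(\R)$ be bounded and let $z_*\in\R$. Suppose that, for each $\eps>0$, $\dot z$ is bounded below by a positive constant on $\{t:z(t)\le z_*-\eps\}$. Then $z\ge z_*$. Otherwise, following $z$ backwards from a time at which $z<z_*$ would give $z(t)\to-\infty$.
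\item[(F2)] Consider a sequence of solutions with values in one compact subset of $\calS$, on time intervals that exhaust $\R$. Then a subsequence converges locally uniformly to a complete solution. This follows from the Arzel\`a--Ascoli theorem and the integral form of \eqref{FE}, since $\Psi$ is bounded and continuous on $\calS$.
\end{enumerate}
The first lemma builds on the total-mass argument in Lemma 4.3 of MNS.

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(a)] For each $\calQ_0\in\calS$, \eqref{FE} has a solution. Every solution extends to $[0,\infty)$, stays in $\calS$, and satisfies
\[
|\calQ_0|\wedge\frac{\calW^*}{\beta_{\max}}\le|\calQ_t|\le|\calQ_0|\vee\frac{\calW^*}{\beta_{\min}} .
\]
Under Assumption~\ref{ass}(iii) the solution is unique.
\item[(b)] Every complete solution satisfies $\calW_t\in I$ and $\calQ^i_t\ge\ell_i\underline w/\alpha_i$ for all $t\in\R$ and $i\in[N]$.
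\end{enumerate}
\end{lemma}

\begin{proof}
The field $\Psi$ is continuous on $\{\beta\cdot q>0\}$, and $C^1$ there under (iii). This gives local existence, and uniqueness under (iii). Solutions stay in the orthant because $\Psi_i(q)\ge\ell_i>0$ when $q_i=0$. Next,
\begin{equation}\label{mass}
\frac{d}{dt}|\calQ_t|=G(\calW_t)-m\in\big[G(\beta_{\max}|\calQ_t|)-m,\ G(\beta_{\min}|\calQ_t|)-m\big].
\end{equation}
The left endpoint is positive if $|\calQ_t|<\calW^*/\beta_{\max}$, and the right endpoint is negative if $|\calQ_t|>\calW^*/\beta_{\min}$. This proves the bounds in (a), and hence global existence.

For a complete solution, apply (F1) to $\pm|\calQ_t|$. By \eqref{mass} and the monotonicity of $G$, we get $\calW^*/\beta_{\max}\le|\calQ_t|\le\calW^*/\beta_{\min}$, so $\calW_t\in I$. Then $\dot\calQ^i_t\ge\ell_i-\alpha_i\calQ^i_t/\underline w$, and (F1) gives the last claim.
\end{proof}

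We now construct the Lyapunov function, assuming (ii). Let $\hat g_i$ be the continuous function on $(0,\infty)$ that equals $g_i$ on $I$ and is constant on either side of $I$. It is nonincreasing and lies between two positive constants. Hence $s\mapsto\hat g_i(s)/s$ is a strictly decreasing homeomorphism of $(0,\infty)$. For $y,w>0$ and $q\in(0,\infty)^N$, define
\begin{equation}\label{H}
E_i(y,w)=\max_{\xi>0}\int_w^\xi\Big(\frac{\hat g_i(s)}s-\frac yw\Big)ds,
\qquad
H(q)=\sum_{i=1}^N\alpha_iE_i\big(y_i(q),\beta\cdot q\big).
\end{equation}
The integral is strictly concave in $\xi$. Its unique maximizer $\xi_i=\xi_i(y,w)$ is continuous in $(y,w)$ and is determined by
\begin{equation}\label{xi}
\frac{\hat g_i(\xi_i)}{\xi_i}=\frac yw .
\end{equation}
We also set
\[
u_i=\frac{\xi_i-w}{w},\qquad h_i=\hat g_i(w)-\hat g_i(\xi_i).
\]

\begin{lemma}\label{lem:E}
The function $E_i$ is nonnegative and vanishes exactly when $y=\hat g_i(w)$. It is continuously differentiable, and
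\begin{equation}\label{Eder}
\partial_yE_i=-u_i,\qquad w\,\partial_wE_i=-h_i,\qquad \hat g_i(w)-y=h_i+yu_i .
\end{equation}
Moreover $u_ih_i\ge0$, and $u_ih_i=0$ implies $h_i=0$.
\end{lemma}

\begin{proof}
The choice $\xi=w$ gives $E_i\ge0$. Equality holds exactly when $\xi_i=w$, which by \eqref{xi} means $y=\hat g_i(w)$.

Let $\Gamma(\xi)=\int_1^\xi\hat g_i(s)\,ds/s$ and $\Gamma^*(z)=\max_{\xi>0}\{\Gamma(\xi)-z\xi\}$ for $z>0$. Then
\[
E_i(y,w)=\Gamma^*(y/w)-\Gamma(w)+y .
\]
The function $\Gamma^*$ is convex, and minus the maximizer is a subgradient that is continuous in $z$. So $\Gamma^*$ is $C^1$, with $(\Gamma^*)'(y/w)=-\xi_i$. Using \eqref{xi},
\[
\partial_yE_i=1-\frac{\xi_i}w=-u_i,\qquad
w\,\partial_wE_i=\frac{\xi_iy}w-\hat g_i(w)=-h_i .
\]
The third identity in \eqref{Eder} is \eqref{xi} in the form $\hat g_i(\xi_i)=y(1+u_i)$. Finally, $u_ih_i\ge0$ because $\hat g_i$ is nonincreasing, and $u_i=0$ forces $h_i=0$.
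\end{proof}

\begin{proposition}\label{prop:diss}
Suppose that Assumption~\ref{ass}(ii) holds and let $\calQ$ be a complete solution. Write $y_i=y_i(\calQ_t)$, and evaluate $E_i,u_i,h_i$ at $(y_i,\calW_t)$. Then
\begin{equation}\label{diss}
\calW_t\frac d{dt}H(\calQ_t)=-\sum_{i=1}^N\Big(y_i\big(\dot\calW_t-\alpha_iu_i\big)^2+\alpha_i^2u_ih_i\Big)\le0 .
\end{equation}
If $t\mapsto H(\calQ_t)$ is constant, then $\calQ\equiv\calQ^*$.
\end{proposition}

\begin{proof}
We drop the index $t$. By Lemma~\ref{lem:apriori}(b), $y_i>0$ and $g_i(\calW)=\hat g_i(\calW)$. Differentiating $\calW y_i=\alpha_i\calQ^i$ and using the last identity in \eqref{Eder},
\begin{equation}\label{ydot}
\calW\dot y_i=\alpha_i\big(g_i(\calW)-y_i\big)-y_i\dot\calW
=\alpha_ih_i-y_i\big(\dot\calW-\alpha_iu_i\big).
\end{equation}
The first two identities in \eqref{Eder} give $\calW\dot E_i=-u_i\calW\dot y_i-h_i\dot\calW$. Therefore
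\begin{align*}
\alpha_i\calW\dot E_i+\dot\calW\,\calW\dot y_i
&=\big(\dot\calW-\alpha_iu_i\big)\calW\dot y_i-\alpha_ih_i\dot\calW\\
&=-y_i\big(\dot\calW-\alpha_iu_i\big)^2-\alpha_i^2u_ih_i ,
\end{align*}
where the second line uses \eqref{ydot}. Now sum over $i$. Since $\sum_iy_i=m$, we have $\sum_i\dot y_i=0$, and \eqref{diss} follows.

If $H(\calQ_t)$ is constant, every term in \eqref{diss} vanishes. So $\dot\calW=\alpha_iu_i$ and, by Lemma~\ref{lem:E}, $h_i=0$. By \eqref{ydot}, each $y_i$ is constant. Hence $|\calQ|=c\,\calW$ for the constant $c=\sum_iy_i/\alpha_i>0$, and \eqref{mass} becomes $c\,\dot\calW=G(\calW)-m$. Applying (F1) to $\pm\calW$ gives $\calW\equiv\calW^*$. Thus $\calQ^i=\calW y_i/\alpha_i$ is constant for each $i$, and $\calQ$ is the equilibrium.
\end{proof}

The next step is a form of the invariance principle of \cite{LaSalle} that does not need uniqueness of solutions.

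\begin{proposition}\label{prop:complete}
Under Assumption~\ref{ass}(ii), the only complete solution is $\calQ\equiv\calQ^*$.
\end{proposition}

\begin{proof}
Let $\calQ$ be complete. By Lemma~\ref{lem:apriori}(b), it stays in a compact subset of $(0,\infty)^N$, on which $H$ is continuous. By \eqref{diss}, $H(\calQ_t)$ is nonincreasing, so it has a finite limit $H_-$ as $t\to-\infty$, and $0\le H(\calQ_t)\le H_-$ for all $t$.

By (F2), a subsequence of the shifts $\calQ_{\cdot-k}$, $k\ge1$, converges to a complete solution, along which $H\equiv H_-$. By Proposition~\ref{prop:diss} this solution is $\calQ^*$, so $H_-=H(\calQ^*)=0$. Hence $H(\calQ_t)=0$ for all $t$. By Lemma~\ref{lem:E}, this means $y_i(\calQ_t)=g_i(\calW_t)$ for all $i$, that is, $\calQ_t=\calQ^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GAS}]
Let $K\subset\calS$ be compact. By Lemma~\ref{lem:apriori}(a), all solutions starting in $K$ stay in one compact subset of $\calS$. If they did not converge uniformly to $\calQ^*$, there would be $\eps>0$, such solutions $\calQ^{[k]}$, and times $t_k\to\infty$ with $|\calQ^{[k]}_{t_k}-\calQ^*|\ge\eps$. By (F2), the shifts $\calQ^{[k]}_{t_k+\cdot}$ would accumulate at a complete solution other than $\calQ^*$. This contradicts Proposition~\ref{prop:complete}.

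Next, suppose that $\calQ^{[k]}_0\to\calQ^*$ while $|\calQ^{[k]}_{t_k}-\calQ^*|\ge\eps$. By the first step, $(t_k)$ is bounded. By the Arzel\`a--Ascoli theorem, a subsequence of $(\calQ^{[k]})$ converges to a nonconstant solution starting at $\calQ^*$. Extending it by $\calQ^*$ to negative times again contradicts Proposition~\ref{prop:complete}. This proves global asymptotic stability.

Now assume (iii) as well. By Remark~\ref{rem:LAS} and Theorem~\ref{thm:LAS}(a), which is proved independently below, the exponential bound holds for $\calQ_0$ in an open ball $U$ around $\calQ^*$. Solutions starting in $K\setminus U$ are uniformly bounded and enter $U$ within a common time, and $|\calQ_0-\calQ^*|$ is bounded below on $K\setminus U$. So the bound extends to $K$ with a larger constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LAS}]
Differentiating \eqref{FE} gives
\begin{equation}\label{J}
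\calW^*J=(y^*-c)\beta^\top-\diag(\alpha_i),
\end{equation}
where $y^*=(y_i^*)$ and $c=(c_i)$. As in MNS, we use the determinant formula for a rank-one perturbation. For $\Re\nu\ge0$, it reads
\begin{equation}\label{det}
\det(\nu\,\mathrm{Id}-\calW^*J)=\Big(1-\sum_{i=1}^N\frac{\beta_i(y_i^*-c_i)}{\alpha_i+\nu}\Big)\prod_{i=1}^N(\alpha_i+\nu)
=\frac{\Delta(\nu)}m\prod_{i=1}^N(\alpha_i+\nu).
\end{equation}
Here, with $\omega_i=\alpha_i/(\alpha_i+\nu)$, $\omega_0=1$ and $\omega_{N+1}=0$, and since $\sum_iy_i^*=m$,
\begin{equation}\label{abel}
\Delta(\nu)=\sum_{i=1}^N\big(y_i^*(1-\omega_i)+c_i\omega_i\big)=\sum_{j=0}^N(\omega_j-\omega_{j+1})\Theta_j .
\end{equation}

(a) The function $\alpha\mapsto\Re\frac{\alpha}{\alpha+\nu}$ is positive on $(0,\infty)$ and tends to $1$ at infinity. It is also nondecreasing: it is constant if $\nu=0$, and otherwise its derivative is
\[
\Re\frac{\nu}{(\alpha+\nu)^2}=\Re\frac1{\alpha^2/\nu+2\alpha+\nu}>0 .
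\]
Hence $\Re(\omega_j-\omega_{j+1})\ge0$ for all $j$, with strict inequality for $j=N$. Also $\omega_j=\omega_{j+1}$ if $\beta_j=\beta_{j+1}$. We have $\Theta_0=m>0$ and, by \eqref{sumchi}, $\Theta_N=b^o\Lambda a\calW^*f(a\calW^*)>0$. So \eqref{abel} gives $\Re\Delta(\nu)>0$, and $\nu$ is not an eigenvalue of $\calW^*J$.

(b) Changing the weights leaves $\calW^*$, $y^*$ and $c$ unchanged. Take $\nu=\sqrt L$ and let $L\to\infty$. Then $\omega_i\to1$ for $i\le j$ and $\omega_i\to0$ for $i>j$, so $\Delta(\sqrt L)\to\Theta_j<0$. On the other hand, $\Delta(\nu)\to m>0$ as $\nu\to\infty$ for fixed $L$. Thus, for large $L$, the Jacobian has a positive eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Here $m=1$ and $(\tau_1,\tau_2)=(\frac1{20},1)$. So $a_1^-=\frac1{100}$, $a_1^+=a_2^-=1$ and $a_2^+=\infty$, which gives
\[
g_1(w)=0.01+e^{-w/100}-e^{-w},\qquad g_2(w)=0.01+e^{-w}.
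\]
Assumption~\ref{ass}(i),(iii) hold, with $\calW^*=-100\log0.98\in(2,\,2.03)$. Since $e^{-2.03}>0.13$,
\[
\Theta_1=c_1+y_2^*=0.01+0.0098\,\calW^*-(\calW^*-1)e^{-\calW^*}<0.01+0.02-0.13=-0.1 .
\]
Also $y_1^*<1$ and $c_2=\calW^*e^{-\calW^*}<1$. From \eqref{J}, \eqref{det} and $y_1^*+y_2^*=1$ we obtain
\[
\operatorname{tr}(\calW^*J)=-20\,\Theta_1-(y_1^*+c_2)>0,\qquad \det(\calW^*J)=20\,\Theta_2>0 .
\]
Both eigenvalues therefore have positive real part. So $\calQ^*$ is a source, and it belongs to the $\omega$-limit set of no other solution. By Lemma~\ref{lem:apriori}(a), the $\omega$-limit set of any other solution is thus a nonempty compact subset of $\calS$ without equilibria. By the Poincar\'e--Bendixson theorem \citep[Chapter 10]{HSD}, such a limit set of a planar $C^1$ system is a periodic orbit.
\end{proof}

\section{Proof of Theorem \ref{thm:LLN}}\label{sec:lln}

Assumption~\ref{ass}(i),(iii) are in force throughout this section. We write $X=\Qn$, $(\calF_t)$ for its filtration, and $\phi_t$ for the flow of \eqref{FE}. By \eqref{chain},
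\begin{equation}\label{semi}
X_t=X_0+\int_0^t\Psi^n(X_s)\,ds+M_t,\qquad
\Psi_i^n(q)=g_i(\beta\cdot q)-\mu_i(q)\,\EE[V^i\wedge nq_i],
\end{equation}
where $M$ is a martingale. The jump rates are $O(n)$ and the jumps have second moments $O(n^{-2})$. So $\EE[|M_t-M_s|^2\mid\calF_s]\le C(t-s)/n$. By Doob's inequality, the variables
\[
Z_{s,t}=\frac1n+\sup_{s\le u\le u'\le t}|M_{u'}-M_u|
\]
satisfy
\begin{equation}\label{Z}
\EE[Z_{s,t}^2\mid\calF_s]\le C\,\frac{1+t-s}n .
\end{equation}
The fields $\Psi$ and $\Psi^n$ are bounded, uniformly in $n$. Since $z(x-z)^+\le x^2$ for $x,z\ge0$,
\begin{equation}\label{err}
0\le\Psi_i^n(q)-\Psi_i(q)=\mu_i(q)\,\EE[(V^i-nq_i)^+]\le\frac{\mu\beta_i\EE[(V^i)^2]}{n\,\beta\cdot q},\qquad q\in\calS .
\end{equation}
For each $\rho>0$, the field $\Psi$ has bounded derivatives on the convex set $\{q\in\R^N_+:|q|\ge\rho\}$, by \eqref{chi} and (iii). It is therefore Lipschitz there. Finally, set
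\[
\rho_0=\frac{\calW^*}{4\beta_{\max}},\qquad \theta_0=G(\calW^*/2)-m>0 .
\]
The next lemma keeps $X$ away from the singularity at the origin, so that the Gronwall argument of \cite{Kurtz} applies. Both of its estimates hold path by path.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(a)] For $s\le t$, we have $|X_t|\ge\min\{2\rho_0,\ |X_s|+\theta_0(t-s)\}-Z_{s,t}$.
\item[(b)] For $\rho\in(0,\rho_0]$ and $T>0$ there is $C$ such that, for all $s\ge0$ and all $q\in\calS$ with $|q|\ge\rho$,
\[
\sup_{t\le T}|X_{s+t}-\phi_t(q)|\le C\big(|X_s-q|+Z_{s,s+T}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|q|<2\rho_0$, then $\sum_i\Psi^n_i(q)\ge G(\beta\cdot q)-m\ge\theta_0$. So if $|X|<2\rho_0$ on all of $[s,t]$, the claim follows by summing \eqref{semi} over the coordinates. Otherwise let $\sigma$ be the supremum of the times $u\in[s,t]$ with $|X_u|\ge2\rho_0$. The drift of $|X|$ is bounded, and it is positive on $(\sigma,t]$. Hence $|X_t|\ge2\rho_0-C(\sigma-u)-Z_{s,t}$ for each such $u$. Let $u\to\sigma$.

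(b) If $|X_s-q|+Z_{s,s+T}>\rho/2$, the claim holds because the drifts are bounded, so that the left side is at most $|X_s-q|+CT+Z_{s,s+T}$. Otherwise, (a) and Lemma~\ref{lem:apriori}(a) show that both paths have mass at least $\rho/2$ for $t\le T$. Then \eqref{semi}, \eqref{err} and Gronwall's inequality give the claim.
\end{proof}

To control large states, we use a weighted quadratic form of the kind that \cite{BM} employ for bandwidth sharing:
\[
\langle x,x'\rangle=\sum_{i=1}^N\frac{\beta_i}{\ell_i}x_ix_i',\qquad \|x\|=\langle x,x\rangle^{1/2},\qquad d(q)=\|q-\calQ^*\| .
\]

\begin{lemma}\label{lem:far}
Suppose that Assumption~\ref{ass}(ii) holds, and let $A,\eps>0$. Then, for all sufficiently large $t$,
\[
d(\phi_t(q))\le\max\{\eps,\ d(q)-A\}\qquad\text{for all }q\in\calS\text{ with }|q|\ge\rho_0 .
\]
\end{lemma}

\begin{proof}
Let $w=\beta\cdot q$. By the Cauchy--Schwarz inequality, $\sum_i(\beta_iq_i)^2/\ell_i\ge w^2/\sum_i\ell_i$. Therefore
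\[
\langle q,\Psi(q)\rangle\le w\Big(\max_i\frac{g_i(w)}{\ell_i}-\frac m{\sum_i\ell_i}\Big).
\]
As $w\to\infty$, the bracket tends to $1-m/\sum_i\ell_i<0$. Since $\Psi$ is bounded, there are $R,\theta_1>0$ such that $\langle q-\calQ^*,\Psi(q)\rangle\le-\theta_1d(q)$ whenever $d(q)\ge R$. Hence $d(\phi_t(q))\le\max\{R,\,d(q)-\theta_1t\}$. This proves the claim for $d(q)\ge R+A$ and $t\ge A/\theta_1$. The remaining states lie in a compact subset of $\calS$, and Theorem~\ref{thm:GAS} applies to them.
\end{proof}

We can now show that, over a long enough block of time, the distance between the chain and a fluid solution near $\calQ^*$ decreases up to noise, wherever the chain is.

\begin{proposition}\label{prop:block}
Suppose that Assumption~\ref{ass}(ii) holds. There are $T,\delta,C_1>0$ such that, for all $n$, all $s\ge0$ and all $q$ with $d(q)\le\delta$, the distances $D=\|X_s-q\|$ and $D'=\|X_{s+T}-\phi_T(q)\|$ satisfy
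\begin{equation}\label{block}
D'\le D-\tfrac12(D\wedge\delta)+C_1Z_{s,s+T}.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:LAS}(a), there is $T_1$ such that $e^{T_1J}$ has operator norm at most $1/4$ for $\|\cdot\|$. The map $\phi_{T_1}$ is $C^1$ near its fixed point $\calQ^*$, where its derivative is $e^{T_1J}$. So we can choose $\delta$ such that $\phi_{T_1}$ is $\frac12$-Lipschitz on the ball $\mathcal B=\{d\le2\delta\}$, and such that $\mathcal B\subset\{q\in(0,\infty)^N:|q|\ge\rho_0\}$. Then $\phi_{kT_1}$ is $2^{-k}$-Lipschitz on $\mathcal B$ for every $k\ge1$.

Let $T_0=2\rho_0/\theta_0$. By Lemma~\ref{lem:path}(a) and the boundedness of the drift, there is a constant $C_0$ such that
\begin{equation}\label{T0}
Z_{s,s+T_0}\le\rho_0\quad\Longrightarrow\quad |X_{s+T_0}|\ge\rho_0\ \text{ and }\ d(X_{s+T_0})\le D+C_0 .
\end{equation}
Fix $T=kT_1>T_0$, with $k\ge2$ so large that Lemma~\ref{lem:far} holds at time $T-T_0$ for $A=C_0+3\delta/4$ and $\eps=\delta/4$. Write $Z=Z_{s,s+T}$. There are three cases.

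\emph{Case 1: $D\le\delta$.} Then $X_s,q\in\mathcal B$. By Lemma~\ref{lem:path}(b),
\[
D'\le\|X_{s+T}-\phi_T(X_s)\|+\|\phi_T(X_s)-\phi_T(q)\|\le CZ+D/2 .
\]

\emph{Case 2: $D>\delta$ and $Z\le\rho_0$.} Let $x=X_{s+T_0}$. By \eqref{T0} and Lemma~\ref{lem:far},
\[
d(\phi_{T-T_0}(x))\le\max\{\delta/4,\ D-3\delta/4\}=D-3\delta/4 .
\]
Lemma~\ref{lem:path}(b) gives $\|X_{s+T}-\phi_{T-T_0}(x)\|\le CZ$, and $d(\phi_T(q))\le2^{-k}\delta\le\delta/4$. Adding these three bounds yields $D'\le D-\delta/2+CZ$.

\emph{Case 3: $D>\delta$ and $Z>\rho_0$.} The drifts are bounded, so $D'\le D+CT+CZ$. Since $Z>\rho_0$, the constant $CT+\delta/2$ is at most a fixed multiple of $Z$, and \eqref{block} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
Part (a) follows from \eqref{Z} and Lemma~\ref{lem:path}(b) with $s=0$, $q=\calQ_0$ and $\rho=|\calQ_0|\wedge\rho_0$.

\medskip
(b) Take $T,\delta,C_1$ from Proposition~\ref{prop:block}. By Theorem~\ref{thm:GAS}, there is $t_0$ such that $d(\calQ_t)\le\delta$ for $t\ge t_0$. Times $t\le t_0+T$ are covered by (a) and Markov's inequality. A later time can be written as $t=s+kT$ with $s\in[t_0,t_0+T)$ and $k\ge1$. Put
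\[
s_j=s+jT,\qquad D_j=\|X_{s_j}-\calQ_{s_j}\|,\qquad \zeta_j=C_1Z_{s_{j-1},s_j}.
\]
By \eqref{Z}, $\EE[\zeta_j^2\mid\calF_{s_{j-1}}]\le\eta^2$, where $\eta=C_2n^{-1/2}$ and $C_2$ depends only on the model parameters. Choose $n_0$ such that $4\eta\le\delta$ for $n\ge n_0$.

The function $z\mapsto z-\frac12(z\wedge\delta)$ is increasing, and it is at most $z-2\eta$ for $z\ge4\eta$. So \eqref{block} shows that $U_j=(D_j-4\eta)^+$ satisfies
\[
U_j\le(U_{j-1}+\zeta_j-2\eta)^+ ,
\]
which is the waiting-time recursion of \cite{Lindley} as an inequality. Define the martingale $S_j=\sum_{l=1}^j(\zeta_l-\EE[\zeta_l\mid\calF_{s_{l-1}}])$. Its increments have variance at most $\eta^2$. Iterating the recursion and using $\EE[\zeta_l\mid\calF_{s_{l-1}}]\le\eta$, we obtain
\begin{equation}\label{lind}
D_k\le D_0+4\eta+Y,\qquad Y=\max_{0\le j\le k}\big(S_k-S_j-(k-j)\eta\big).
\end{equation}
Suppose that $Y>x\eta$. Let $j$ attain the maximum, and let $p\ge0$ be the integer with $2^px\le x+k-j<2^{p+1}x$. Then $S_k-S_j>2^px\eta$ and $j\ge j_p$, where $j_p$ is the least nonnegative integer with $k-j_p\le2^{p+1}x$. Hence $\max_{j_p\le l\le k}|S_l-S_{j_p}|>2^{p-1}x\eta$. By Kolmogorov's maximal inequality,
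\[
\PP(Y>x\eta)\le\sum_{p\ge0}\frac{2^{p+1}x\eta^2}{(2^{p-1}x\eta)^2}=\frac{16}x .
\]
Moreover $\eta\le C\eps_n$, and $\EE[D_0]\le C\eps_n$ by (a). These bounds do not depend on $s$ or $k$, so \eqref{lind} proves (b).

\medskip
(c) Fix $n\ge n_0$ and any initial state. By (b) with $\calQ\equiv\calQ^*$, the laws of $X_t$, $t\ge0$, are tight. For a transient or null recurrent state $q$ we have $\PP(X_t=q)\to0$. Since bounded sets of states are finite, the probability that $X_t$ is in a positive recurrent state tends to one. Market orders lead from every state to $0$, so there is only one recurrent class. Hence the chain has a unique stationary law $\pi_n$ and converges to it from every state.

Now start within $C/n$ of $\calQ^*$ and let $t\to\infty$ in (b). This shows that the laws $\tilde\pi_n$ of $\sqrt n(\Qn_\infty-\calQ^*)$ are tight. Let $\mathcal A_n$ be the generator of $\sqrt n(X-\calQ^*)$, and define
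\[
\mathcal A\varphi(z)=Jz\cdot\nabla\varphi(z)+\frac12\sum_{i=1}^N\sigma_i^2\partial_{ii}\varphi(z),\qquad\varphi\in C_c^\infty(\R^N).
\]
We claim that $\mathcal A_n\varphi-\mathcal A\varphi\to0$ uniformly on the state space of the rescaled chain. Let $\varphi$ be supported in $\{|z|\le R\}$.

If $|z|>R+1$, then $\mathcal A\varphi(z)=0$, and only orders of size at least $\sqrt n$ contribute to $\mathcal A_n\varphi(z)$. Their total rate tends to zero uniformly, because $n\PP(B\ge\sqrt n)\to0$ for every square-integrable $B$.

If $|z|\le R+1$, then $q=\calQ^*+z/\sqrt n\to\calQ^*$ uniformly, and we expand $\varphi$ to second order. The first-order term is $\sqrt n\,\Psi^n(q)\cdot\nabla\varphi(z)$, and $\sqrt n\,\Psi^n(q)-Jz\to0$ uniformly by \eqref{err}. The coefficient of $\frac12\partial_{ii}\varphi(z)$ is
\[
\lambda_i\EE[(B^{d,i})^2]+\Lambda\chi_i(\beta\cdot q)\EE[(B^o)^2]+\mu_i(q)\EE[(V^i\wedge nq_i)^2],
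\]
which tends uniformly to $\sigma_i^2$. The remainder is bounded by a sum of terms $C\,\EE[B^2\min\{1,B/\sqrt n\}]$, one for each of the order sizes $B$. These vanish by dominated convergence, which proves the claim.

The chain has bounded jump rates, so $\int\mathcal A_n\varphi\,d\tilde\pi_n=0$. Every weak limit point $\pi$ of $(\tilde\pi_n)$ therefore satisfies $\int\mathcal A\varphi\,d\pi=0$ for all $\varphi\in C_c^\infty(\R^N)$. We now use Echeverr\'ia's theorem \citep[Theorem 4.9.17]{EK}: if an operator on $C_0(\R^N)$ satisfies the positive maximum principle and its domain is a dense algebra, then any probability measure that annihilates its range is the marginal of a stationary solution of its martingale problem. Thus $\pi$ is invariant for the Ornstein--Uhlenbeck process with generator $\mathcal A$. All eigenvalues of $J$ have negative real part, so the only such law is $\mathcal N(0,\Sigma)$.
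\end{proof}

\end{document}
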